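\documentclass[manuscript,screen,nonacm]{acmart}
\setcopyright{none}
\usepackage{amsmath,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Optimal Exact Distance Phases Without Ancillas:\\
Application to QAOA Placement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Binary encodings of placement for the quantum approximate optimization
algorithm (QAOA) require a Manhattan-distance phase for every net. Exact
diagonal completion lowers the cost of this phase by optimizing its unused
entries, but its general bound remains $O(m^2)$ controlled-NOT (CX) gates
per net on $m$ sites. We give an exact circuit with $O(m)$ CX gates per net
and no ancillas, for arbitrary real coordinates and arbitrary site labels.
The main ingredient implements any permutation of the $k$-qubit basis states
with $O(2^k)$ CX and single-qubit gates and no ancillas. Reversible-logic
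methods need order $k2^k/\log k$ gates at this width.

The linear bound is optimal. Some instances require $\Omega(m)$ CX gates
even with unlimited ancillas and constant error, and an exact cost layer
with $|E|$ nets can require $\Omega(|E|m)$. In the worst case every
completion has $\Omega(m^2)$ Walsh terms, so no parity network attains this
bound. On coordinate-indexed rectangles we obtain $O(\log m)$ CX gates
without ancillas, compared with $O(\sqrt m\log m)$ for the sparse completion
recurrence. All counts are proved for logical circuits. No simulation or
placement advantage is claimed.
\end{abstract}

\maketitle

\section{Introduction}
A placement algorithm assigns cells to physical sites so that connected cells
lie close together. When each cell stores its site in a binary register, the
QAOA cost layer applies a phase proportional to the distance between two
registers, once for each net. Friedewald, Shiri Sichani and
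Shyu~\cite{fss} observed that this phase may take any value on labels that
the algorithm never reaches. They choose those values by weighted-$\ell_1$
optimization of Walsh coefficients and compile the result as a parity
network. Their bounds per net are $O(m^2)$ CX gates in general and
$O(\sqrt m\log m)$ on balanced rectangles with coordinate labels.

We determine the worst-case cost of the same operator. Distance along one
axis becomes inexpensive once the labels are sorted along that axis, so the
difficulty lies in sorting them in place. A general relabeling contains about
$m\log_2m$ bits. A circuit with $O(m)$ gates on $O(\log m)$ qubits must
therefore store most of these bits in its rotation angles and recover them
exactly. We show how to do this.

We make three contributions.
\begin{enumerate}
\item We implement every distance phase with $O(m)$ CX gates on the two site
registers alone (Theorem~\ref{thm:main}). The proof gives an ancilla-free
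circuit of size $O(2^k)$ for any permutation of $k$-bit strings, which is
useful independently of placement.
\item We prove matching lower bounds for one net and for a complete cost
layer. We also prove that Walsh completion has quadratic worst-case cost,
whichever completion and term order are used.
\item For coordinate-indexed rectangles, we give an ancilla-free circuit with
$O(\log m)$ CX gates. A variant that uses the idle mixer ancilla lowers all
five row-geometry counts reported in~\cite{fss}.
\end{enumerate}

Section~\ref{sec:model} fixes the encoding and circuit model.
Section~\ref{sec:construction} gives the constructions, and
Section~\ref{sec:lower} proves the lower bounds. Explicit gate counts follow
in Section~\ref{sec:resources}.

\section{Related Work}
Walsh expansion with Gray-code traversal is the standard route to diagonal
circuits~\cite{welch}. The closest work, \cite{fss}, optimizes the expansion
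before traversal and leaves arithmetic and lookup circuits outside its
comparison. We keep its encoding and its operator on reachable states.
Table~\ref{tab:comparison} compares the bounds.

Lookup circuits provide a stronger asymptotic baseline. Nie and
Zi~\cite{niezi} implement any map $\{0,1\}^k\to\{0,1\}^b$ with
$O(b2^k/\log(k+A))$ gates, using $1\le A\le O(2^k/k)$ clean ancillas.
Looking up coordinate ranks, comparing them and applying multiplexed
rotations gives the two lookup rows of the table. Without ancillas,
reversible synthesis of a permutation takes $\Theta(k2^k/\log k)$ gates in
the worst case~\cite{zakablukov,wuli}. The matching lower bounds in these
works assume a finite gate set. We allow arbitrary single-qubit gates, as
\cite{fss} does, and obtain $O(2^k)$ without workspace. We know of no earlier
ancilla-free circuit of that size. For coordinate labels, distance arithmetic
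with clean workspace is established~\cite{huang}, as are linear-size
ancilla-free adders and comparators~\cite{ttk,vandaele}. Our asymptotic
contribution in that case is to remove the clean qubit.

\begin{table}[t]\centering\small
\caption{Worst-case CX count for one exact distance phase on $m$ sites.
The lookup rows are consequences of~\cite{niezi}. The last three rows concern
balanced rectangles whose register bits encode coordinates.}
\label{tab:comparison}
\begin{tabular}{llll}
\toprule
Sites and labels & Method & CX gates & Clean ancillas\\
\midrule
Arbitrary & Completion~\cite{fss} & $O(m^2)$ & 0\\
Arbitrary & Rank lookup & $O(m\log m/\log\log m)$ & $O(\log m)$\\
Arbitrary & Rank lookup & $O(m)$ & $m^{\Omega(1)}$\\
Arbitrary & Theorem~\ref{thm:main} & $O(m)$, optimal & 0\\
\midrule
Rectangle & Recurrence~\cite{fss} & $O(\sqrt m\log m)$ & 0\\
Rectangle & Standard arithmetic & $O(\log m)$ & 1\\
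Rectangle & Proposition~\ref{prop:array} & $O(\log m)$, optimal & 0\\
\bottomrule
\end{tabular}
\end{table}

Several ingredients are borrowed. Recovering one symbol from many disjoint
parity checks comes from majority-logic decoding and codes for private
information retrieval~\cite{massey,fvy}. We apply it to rotation angles and
combine it with Fourier addition~\cite{draper}. Using input qubits as
workspace on one branch follows the method of conditionally clean
ancillas~\cite{nzs,khattar}. Commutator circuits and toggling of borrowed
qubits go back to Barenco et al.~\cite{barenco}, and Gidney obtains a phase
on a carry by conjugating linear phases with in-place
arithmetic~\cite{gidney}. Our unrestricted lower bounds adapt circuit
counting~\cite{knill} and the transcendence method of Jia and
Wolf~\cite{jiawolf}.

\section{Placement Encoding and Circuit Model}
\label{sec:model}
\subsection{Token registers and reachable states}
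There are $n$ cells and $m\ge n$ sites, labeled $0,\ldots,m-1$. Site $a$ has
real coordinates $(x(a),y(a))$. The nets $E$ are distinct pairs of cells with
real weights, and a placement $f$ has cost
\begin{equation}
 C(f)=\sum_{e=\{u,v\}\in E}w_e\,d(f(u),f(v)),\qquad
 d(a,b)=|x(a)-x(b)|+|y(a)-y(b)|.
\end{equation}
In the token encoding of~\cite{fss}, each cell and each of $m-n$ vacancy
tokens has a register of $k=\lceil\log_2m\rceil$ qubits. The mixer partially
swaps whole registers, so the reachable subspace is spanned by permutations
of the valid labels. A cost layer must act as $e^{-i\gamma C}$ on this
subspace. The mixer uses one clean ancilla, which is idle during that layer.

\subsection{Standard circuit blocks}
Circuits consist of CX gates and arbitrary single-qubit gates, with
unrestricted connectivity. We count CX gates and ignore global phase. After
adjacent single-qubit gates are merged, their number is at most the width
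plus twice the CX count. The \emph{phase} $\varphi$ is the diagonal operator
$e^{-i\varphi}$. We write $[P]$ for the indicator of a condition and
$Z_t=(-1)^t$ for the sign of a qubit $t$.

A \emph{flip of $t$ by $g$}, where $g$ is a Boolean function of other qubits,
is a unitary $|a,t\rangle\mapsto\omega(a)|a,t\oplus g(a)\rangle$ with
$|\omega(a)|=1$. For example, $R_X(\pi g)=(-iX)^g$ is a flip. We use four
published results, none of which needs an ancilla.
\begin{itemize}
\item[(F1)] A diagonal on $j$ qubits costs at most $2^j$ CX gates. So does an
$R_X$ or $R_Z$ rotation whose angle is an arbitrary function of $j$ other
qubits. The circuit angles are linear in the specified
angles~\cite{sbm}.
\item[(F2)] The exact Fourier transform on $j$ qubits costs $O(j^2)$
gates~\cite{draper}, as does a NOT with $j$ controls~\cite{barenco}.
\item[(F3)] Adding one $j$-bit register into another, with the carry XORed
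into a further qubit, takes $O(j)$ CX and Toffoli gates~\cite{ttk}.
\item[(F4)] Every permutation of $\{0,1\}^k$ is a product of $2k-1$ maps,
each of which XORs one bit with a Boolean function of the
others~\cite{devos}.
\end{itemize}
Fact (F3) also gives addition modulo $2^j$ and, by controlling each gate, its
controlled version at cost $O(j)$. It gives a flip by $[a>b]$ at the same
cost: add $a$ to the bitwise complement of $b$, keep the carry, and undo the
modular addition and the complement.

Suppose $\psi$ is a function of $j$ qubits other than $t$. Conjugating the
phase $Z_t\psi$ by a flip of $t$ by $g$ gives the phase $(-1)^gZ_t\psi$,
because the factors $\omega$ cancel. The arguments of $g$ and $\psi$ may
overlap. If the flip costs $G$, then (F1) and $g=(1-(-1)^g)/2$ give
\begin{equation}
 \operatorname{cost}\bigl((-1)^gZ_t\psi\bigr)\le2G+2^j,\qquad
 \operatorname{cost}\bigl(gZ_t\psi\bigr)\le2G+2^{j+1}.
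 \label{eq:select}
\end{equation}

\section{Exact Synthesis of the Distance Phase}
\label{sec:construction}
\subsection{Scaling a table of angles}
Multiplying a table of $2^s$ angles by an $r$-bit integer ordinarily takes
$r$ passes over the table, one for each bit. A redundant table removes this
factor.

\begin{lemma}[Scaled angle table]
\label{lem:scale}
Let $z$ be an $r$-qubit integer register, $v$ an $s$-qubit register and $t$
one further qubit, with $s\ge5r\ge5$. For every
$\theta:\{0,1\}^s\to\mathbb R$, the phase $Z_t\,z\,\theta(v)$ costs at most
$8\cdot2^s$ CX gates and uses no other qubits.
\end{lemma}
\begin{proof}
Put $q=2^r$. Split $v=(\xi,u)$, where the $2r$ bits of $\xi$ name a point in
the plane $\mathbb F_q^2$. Order the $q$ finite slopes arbitrarily. For each
of the $q^2$ nonvertical lines $L$, precompute the real sums
$\theta_L(u)=\sum_{\xi'\in L}\theta(\xi',u)$.

Let $\mathcal L(z,\xi)$ consist of the lines through $\xi$ with the first $z$
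slopes, and let $\mathcal P(z,\xi)$ be their union with $\xi$ removed. These
lines meet only at $\xi$. Summing over them counts $\xi$ exactly $z$ times and
each point of $\mathcal P(z,\xi)$ once. Hence
\begin{equation}
 z\,\theta(\xi,u)=\sum_L[L\in\mathcal L(z,\xi)]\,\theta_L(u)
 -\sum_{\xi'}[\xi'\in\mathcal P(z,\xi)]\,\theta(\xi',u).
 \label{eq:lines}
\end{equation}
The right side has $2q^2$ terms. Each is a Boolean function of the $3r$ bits
$(z,\xi)$ times a real function of the $s-2r$ bits $u$. By (F1), a flip by
that Boolean function costs at most $q^3$. Multiplying
Eq.~\eqref{eq:lines} by $Z_t$ and applying Eq.~\eqref{eq:select} termwise
therefore costs at most
\[
 2q^2\left(2q^3+2\cdot2^{s-2r}\right)=4q^5+4\cdot2^s\le8\cdot2^s.\qedhere
\]
\end{proof}

\subsection{Relabeling without workspace}
In the Fourier basis, Lemma~\ref{lem:scale} adds an entire $r$-bit table entry
to a register at constant cost per entry. We use part of the address as that
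register. The result is correct on only one value of those address bits, and
a commutator cancels its action on all other values. This step is itself a
diagonal completion.

\begin{lemma}[Boolean flips]
\label{lem:flip}
For every $g:\{0,1\}^\nu\to\{0,1\}$ with $\nu\ge1$, the flip $R_X(\pi g)$ has
an exact circuit with $O(2^\nu/\nu)$ CX gates on its $\nu+1$ qubits.
\end{lemma}
\begin{proof}
For $\nu<14$, use (F1). Otherwise let $r$ be the largest power of two not
exceeding $\nu/7$, so that $r>\nu/14$, and put $q=2^r$. Split the address
into $(j,z,v)$ with $\log_2r$, $r$ and $s=\nu-r-\log_2r$ bits. Then
$s\ge5r$, and $j$ indexes a bit of $z$. Call the target $t$.

Fix $c\in\{0,\ldots,q-1\}$ and define
\[
 F_c(v)=-c+\sum_{i=0}^{r-1}2^i g(i,c,v).
\]
Let $L_c$ apply the Fourier transform
$|z\rangle\mapsto q^{-1/2}\sum_{z'}e^{2\pi izz'/q}|z'\rangle$, then the phase
$(2\pi/q)Z_t\,z\,F_c(v)$, and then the inverse transform. This is the
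permutation $z\mapsto z-Z_tF_c(v)\bmod q$. By Lemma~\ref{lem:scale} and (F2),
it costs $O(2^s)$.

Let $D$ be the diagonal with entries $(-1)^{t z_j}$, where $z_j$ is bit $j$ of
$z$. It acts on $r+\log_2r+1\le s$ qubits. The operator
$V_c=L_c^\dagger DL_c$ is diagonal and acts trivially when $t=0$. When $t=1$,
its entry is $(-1)^{g_c}$, where
\[
 g_c(j,z,v)=\text{bit $j$ of }\bigl(z+F_c(v)\bmod q\bigr).
\]
Thus $V_c$ applies $Z^{g_c}$ to $t$, and $g_c=g$ whenever $z=c$.

Now let $R_c=R_X(\tfrac\pi2[z=c])$ act on $t$. It costs at most $q$ by (F1).
Since $ZR_X(\alpha)Z=R_X(-\alpha)$,
\begin{equation}
 R_cV_cR_c^\dagger V_c
 =R_X\!\left(\tfrac\pi2[z=c]\bigl(1-(-1)^{g_c}\bigr)\right)
 =R_X\bigl(\pi[z=c]\,g\bigr).
\end{equation}
The product over all $c$ is $R_X(\pi g)$. Each of its $q$ factors costs
$O(2^s)$, for a total of $O(2^{r+s})=O(2^\nu/r)=O(2^\nu/\nu)$.
\end{proof}

\begin{proposition}[In-place relabeling]
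\label{prop:perm}
Every permutation of the $k$-qubit computational basis has an exact circuit
with $O(2^k)$ CX gates and no ancillas.
\end{proposition}
\begin{proof}
The case $k=1$ is immediate. Otherwise replace each of the $2k-1$ maps in
(F4) by its flip from Lemma~\ref{lem:flip}, with $\nu=k-1$. The total cost is
$O(2^k)$. The product equals the required permutation times a known diagonal,
which (F1) removes with at most $2^k$ further gates.
\end{proof}

\subsection{Sorted coordinates and the complete layer}
After sorting, the sign of a coordinate difference is determined by comparing
labels. A recurrence on the lowest bit avoids storing that sign in an ancilla.

\begin{lemma}[Distance along a sorted axis]
\label{lem:sorted}
If $x:\{0,\ldots,2^k-1\}\to\mathbb R$ is nondecreasing, then for every real
$\lambda$ the phase $\lambda|x(a)-x(b)|$ costs $O(2^k)$ CX gates on the $2k$
qubits of $a$ and $b$.
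\end{lemma}
\begin{proof}
For $k=1$, use (F1). For $k\ge2$, write $a=2a'+a_0$ and $b=2b'+b_0$. Put
$A=(-1)^{a_0}$, $B=(-1)^{b_0}$ and $\sigma=(-1)^{[a'<b']}$. Define
\[
 \mu(i)=\tfrac12\bigl(x(2i+1)+x(2i)\bigr),\qquad
 \delta(i)=\tfrac12\bigl(x(2i+1)-x(2i)\bigr).
\]
Then $\mu$ is nondecreasing, $\delta\ge0$ and $x(a)=\mu(a')-A\delta(a')$.
We claim that
\begin{align}
 |x(a)-x(b)|={}&|\mu(a')-\mu(b')|-\sigma A\delta(a')+\sigma B\delta(b')
 \nonumber\\
 &+[a'=b']\,(1-AB+A-B)\,\delta(a').
 \label{eq:sorted}
\end{align}
If $a'\ne b'$, both sides equal $\sigma(x(a)-x(b))$. If $a'=b'$, both equal
$(1-AB)\delta(a')$.

The first term is the same problem with $k-1$ bits. The next two cost
$O(2^k)$ by Eq.~\eqref{eq:select}, using comparison flips on $a_0$ and $b_0$.
For the last term, temporarily replace $b'$ by $e=a'\oplus b'$. The term
becomes $[e=0]\psi$, where $\psi$ depends on the $k+1$ qubits
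$(a',a_0,b_0)$. Number those qubits and group the Walsh terms of $\psi$ by
their last qubit:
\[
 \psi=\psi_0+\sum_{i=1}^{k+1}Z_i\psi_i.
\]
Here $\psi_0$ is constant and $\psi_i$ depends only on the first $i-1$ qubits.
The phase $[e=0]\psi_0$ costs at most $2^{k-1}$. By (F2) and
Eq.~\eqref{eq:select}, each phase $[e=0]Z_i\psi_i$ costs $O(k^2)+2^i$.
The total therefore obeys $T(k)\le T(k-1)+O(2^k+k^3)$, so $T(k)=O(2^k)$.
Multiplication by $\lambda$ changes only rotation angles.
\end{proof}

\begin{theorem}[Linear-size distance phase]
\label{thm:main}
For any $m$ sites with real coordinates and any assignment of labels, the
phase $\gamma w\,d(a,b)$ has a circuit on the two site registers that is exact
on all valid pairs and uses $O(m)$ CX gates. A complete cost layer uses
$O(|E|m)$ CX gates and no ancillas. The gate layout is independent of
$\gamma$, and every angle is either fixed or linear in $\gamma$.
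\end{theorem}
\begin{proof}
Give each unused label the coordinates of site $0$. Choose a permutation
$\pi$ of all $2^k$ labels for which $x\circ\pi^{-1}$ is nondecreasing. Apply
$\pi$ to both registers by Proposition~\ref{prop:perm}, apply
Lemma~\ref{lem:sorted} with $\lambda=\gamma w$, and undo $\pi$. This produces
the phase $\gamma w|x(a)-x(b)|$. Repeat for $y$. Since $2^k<2m$, the cost is
$O(m)$, and summing over nets gives the bound for the layer. Only the
rotations in Lemma~\ref{lem:sorted} depend on $\gamma$.
\end{proof}

The layer agrees with that of~\cite{fss} on every reachable state, so the
ideal QAOA output distribution is unchanged. The construction solves no
linear program and never forms the $m^2$ distances.

\subsection{Coordinate-indexed arrays}
When register bits are the coordinates, no relabeling is needed. The absolute
value can then be written as a linear combination of a few permuted linear
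functions.

\begin{proposition}[Logarithmic cost on rectangles]
\label{prop:array}
Suppose each register consists of $k_x\ge1$ and $k_y\ge1$ unsigned coordinate
bits, with $k_x+k_y=k$. The distance phase then costs $O(k)$ CX gates on the
two registers, without ancillas.
\end{proposition}
\begin{proof}
Consider one coordinate, with $\ell$-bit values $a,b$. Put $N=2^\ell$ and
$s=[a\le b]$. The maps
\[
 \iota_1(a,b)=\bigl((b-a)\bmod N,\ b\bigr),\qquad
 \iota_2(a,b)=\bigl(a,\ (a-1-b)\bmod N\bigr)
\]
are involutions that preserve $s$. Indeed, $\iota_1$ reverses $a$ within each
of the intervals $[0,b]$ and $[b+1,N-1]$, while $\iota_2$ reverses $b$ within
$[0,a-1]$ and $[a,N-1]$. Each consists of one modular addition and bitwise
complements, so its controlled version costs $O(\ell)$.

Let $J_i$ apply $\iota_i$ exactly when $s=1$. To implement it, borrow a qubit
$t$ of the other coordinate. XOR $s$ into $t$, apply $\iota_i$ controlled on
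$t$, and repeat both steps. This restores $t$ and applies
$\iota_i^{\,t}\iota_i^{\,t\oplus s}=\iota_i^{\,s}$, at cost $O(\ell)$.

Let $\hat a$ be the first component of $J_1(a,b)$, $\hat b$ the second
component of $J_2(a,b)$, and $\tilde a$ the first component of
$\iota_1(a,b)$. Then
\[
 \hat a-a=s(b-2a),\qquad \hat b-b=s(N-1+a-2b),\qquad
 \tilde a=b-a+N(1-s).
\]
Subtracting the second identity from the first isolates $3s(b-a)$, and the
third determines $s$. Since $|a-b|=a-b+2s(b-a)$,
\begin{equation}
 |a-b|=a-b+\frac23\left((\hat a-a)-(\hat b-b)
 +(N-1)\Bigl(1-\frac{\tilde a+a-b}{N}\Bigr)\right).
\end{equation}
A phase linear in an integer register needs only single-qubit rotations.
Conjugating such phases by $J_1$, $J_2$ and $\iota_1$ supplies the terms in
$\hat a$, $\hat b$ and $\tilde a$. Treating both coordinates costs $O(k)$.
\end{proof}

On a full rectangle this order is necessary. Setting coordinate bit $i$
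changes the distance by $+2^i$ or $-2^i$, depending on the other register.
If $\gamma w/\pi$ is irrational, all $2k$ qubits must therefore meet a CX gate.

\section{Lower Bounds}
\label{sec:lower}
\subsection{Limits of Walsh completion}
A parity network applies each Walsh term by a rotation on a wire that holds
the corresponding parity. One CX gate creates at most one new parity. Thus the
CX count is at least the number of terms involving two or more qubits,
regardless of term order or ancillas.

\begin{proposition}[Every completion can be dense]
\label{prop:walsh}
Let $m\ge8$, and fix any left-to-right order of the labels $0,\ldots,m-1$.
There are distinct integer positions in $[0,m]$, in that order, with the
following property. Every real function on pairs of $k$-bit strings that
equals $d$ on distinct valid labels has more than $m^2/32$ nonzero Walsh
coefficients.
\end{proposition}
\begin{proof}
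Let $N=2^{\lfloor\log_2m\rfloor}$. The labels below $N$ form a subcube. Let
$\alpha$ and $\beta$ be its leftmost and second leftmost members. Choose a bit
on which they differ, and use it to split the subcube into halves
$H\ni\beta$ and $H'\ni\alpha$. All pairs in $H\times H'$ are distinct and
valid.

Consider the two geometries that occupy all but one point of
$\{0,\ldots,m\}$, with the empty point immediately to the right or
immediately to the left of $\beta$. They differ only by moving $\beta$ one unit
to the right. On $H\times H'$, their distances differ by
\[
 [a=\beta]\,\bigl(2[b=\alpha]-1\bigr).
\]
Every Walsh coefficient of the first factor on $H$ is $\pm2/N$. Those of the
second factor on $H'$ are $\pm4/N$, except for the constant $4/N-1\ne0$. The
difference therefore has $N^2/4$ nonzero coefficients. One of the two
geometries has at least $N^2/8>m^2/32$ on $H\times H'$. Restriction to a
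subcube cannot increase the number of terms, so every completion of that
geometry has at least as many.
\end{proof}

Two related bounds apply when equal-site pairs are also constrained, as
in~\cite{fss}. First, on a row of $M$ equally spaced sites, the matrix $|a-b|$
has rank at least $M-2$, because its second row differences are twice the unit
vectors. Each Walsh term has rank one. Balanced rectangles therefore need
$\Omega(\sqrt m)$ terms.

Second, let $m=2^k$ and let the $2m$ coordinates be linearly independent over
$\mathbb Q$. Then $d$ is a combination of the coordinates with integer-valued
coefficient functions. For the leftmost site $\alpha$, the coefficient of
$x(\alpha)$ is $2[a=\alpha][b=\alpha]-[a=\alpha]-[b=\alpha]$. Its Walsh
coefficient is $\pm2/m^2$ on every mask that meets both registers. By linear
independence, all $(m-1)^2$ such coefficients of $d$ are nonzero. Different
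nets use different masks. For nonzero weights and any labeling, the method
of~\cite{fss} then needs at least
\begin{equation}
 |E|(m-1)^2\quad\text{CX gates.}
 \label{eq:generic}
\end{equation}

\subsection{Unrestricted circuits}
The next two bounds allow arbitrary single-qubit gates and any number of clean
ancillas. Error means operator-norm distance on the required input subspace,
up to global phase, with the ancillas required to return to zero.

\begin{proposition}[One net, constant error]
\label{prop:count}
Let the sites lie at $0,\ldots,m-1$ on a line, and let $\gamma w=\pi/2$. For
some labeling, every circuit that implements the distance phase on distinct
valid pairs with error at most $1/2$ has $\Omega(m)$ CX gates.
\end{proposition}
\begin{proof}
Put $J=\lfloor m/4\rfloor$. Permute the labels at positions
$0,4,\ldots,4(J-1)$ and keep the others fixed. For two different choices, some
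label occupies positions $4i$ and $4i'$ with $i<i'$. Its distances to the
fixed label at $4i+1$ are $1$ and $3$ modulo $4$, so the two phases have
opposite signs. They agree on any pair of fixed labels. The $J!$ operators are
therefore at mutual distance at least $\sqrt2$, even after adjusting global
phase.

Suppose that $G$ CX gates suffice for all of them. Ancillas that meet no CX
gate can be deleted, leaving at most $Q=2k+2G$ qubits and $2Q$ single-qubit
gates. Round each of those gates to a $1/(20Q)$-net of $U(2)$ of size
$O(Q^4)$. This adds error at most $1/10$ and leaves $Q^{O(Q)}$ possible
circuits. Since $2(1/2+1/10)<\sqrt2$, no rounded circuit serves two labelings.
Hence $J!\le Q^{O(Q)}$, which gives $Q=\Omega(m)$ and $G=\Omega(m)$.
\end{proof}

Distinct permutation matrices are also at distance at least $\sqrt2$. Counting
them in the same way shows that Proposition~\ref{prop:perm} is optimal. For an
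exact layer, neither relabeling nor sharing work between nets improves the
worst-case order.

\begin{proposition}[A complete exact layer]
\label{prop:layer}
Let $E$ be any nonempty set of nets and let $m\ge n+2$. Place the sites on a
line, and take the $m-1$ gaps $\Delta_j$ and the weights $w_e$ to be square
roots of distinct primes. For every labeling and every nonzero real algebraic
$\gamma$, a circuit equal to $e^{-i\gamma C}$ on the reachable subspace has at
least $(m-3)|E|/12$ CX gates.
\end{proposition}
\begin{proof}
Number the sites $1,\ldots,m$ from the left, so that $\Delta_j$ separates $j$
from $j+1$. Fix a net $e=\{u,v\}$ and an index $2\le j\le m-2$. Put $u$ at $j$
with a vacancy token at $j+1$, and put $v$ at $j-1$ with another vacancy token
at $j+2$. Place the remaining tokens arbitrarily. Exchanging either cell with
its vacancy gives four reachable states $f_{00},f_{01},f_{10},f_{11}$. Only the
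net $e$ depends on both exchanges, so
\[
 C(f_{00})-C(f_{01})-C(f_{10})+C(f_{11})=-2w_e\Delta_j.
\]
The corresponding diagonal entries of the circuit therefore satisfy
\begin{equation}
 \frac{U_{f_{00}}U_{f_{11}}}{U_{f_{01}}U_{f_{10}}}=e^{2i\gamma w_e\Delta_j}.
 \label{eq:ratio}
\end{equation}
The products $w_e\Delta_j$ are square roots of distinct square-free integers,
so they are linearly independent over $\mathbb Q$. The Lindemann--Weierstrass
theorem states that exponentials of linearly independent algebraic numbers are
algebraically independent. It applies to the $(m-3)|E|$ ratios in
Eq.~\eqref{eq:ratio}.

Suppose the circuit has $G$ CX gates. A qubit that meets none of them
contributes a nonzero factor to each diagonal entry. Its value depends on at
most one of the two exchanges, so that factor cancels in the ratio, as does
global phase. The other qubits carry at most $4G$ single-qubit gates after
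merging. We may take these in $SU(2)$, where the entries of one gate have
transcendence degree at most three. All the ratios thus lie in a field of
transcendence degree at most $12G$, and $12G\ge(m-3)|E|$.
\end{proof}

\section{Finite-Size Resources}
\label{sec:resources}
The constructions above minimize order of growth. Simpler circuits have
smaller constants when the idle mixer ancilla $h$ is used, and they leave the
width of the full QAOA circuit unchanged. An exact Toffoli gate costs six CX
gates. A three-CX version differs from it only by a sign on one input whose
target is~$1$~\cite{barenco}.

\begin{lemma}[Explicit coordinate circuit]
\label{lem:explicit}
For $\ell\ge2$, the phase $\lambda|a-b|$ on two $\ell$-bit integers costs at
most $18\ell-17$ CX gates with one clean ancilla.
\end{lemma}
\begin{proof}
We use a carry chain in the style of~\cite{cuccaro}. Let $d_i=a_i\oplus b_i$
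and $c_1=a_0$. For $1\le i<\ell$, put $e_i=a_i\oplus c_i$ and
$c_{i+1}=c_i\oplus d_ie_i$. Then $c_{i+1}=a_i$ whenever $d_i=1$. If $a\ne b$,
the final bit $c_\ell$ equals $[a>b]$. Consequently
\begin{equation}
 |a-b|=\sum_{i=0}^{\ell-1}2^i d_i(-1)^{c_{i+1}\oplus c_\ell}.
 \label{eq:carry}
\end{equation}
Let $K$ write each $d_i$ over $b_i$. For $i=1,\ldots,\ell-1$, it then writes
$e_i$ over $a_i$ and updates wire $a_0$ from $c_i$ to $c_{i+1}$. With three-CX
Toffolis, $K$ costs $5\ell-4$.

After $K$, take $i=\ell-1,\ldots,0$ in turn. Apply the phase
$\lambda2^id_iZ_h$, and if $i\ge1$, XOR $d_ie_i$ into $h$ exactly. The ancilla
holds $c_{i+1}\oplus c_\ell$ when phase $i$ is applied, so this produces
Eq.~\eqref{eq:carry}. At the end $h=a_0\oplus c_\ell$. Apply a CX from wire
$a_0$ to $h$, then $K^\dagger$, and then the same CX again. This clears $h$.
The signs in $K$ cancel because no data bit changes between $K$ and
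$K^\dagger$.

The first phase and first Toffoli act while $h=0$, so they cost zero and three
CX gates. The other phases cost two each. The total is
\[
 2(5\ell-4)+3+6(\ell-2)+2(\ell-1)+2=18\ell-17.\qedhere
\]
\end{proof}

For arbitrary sites and $k\ge2$, implement each relabeling by (F4) and (F1),
at cost $(2k-1)2^{k-1}$. Its residual diagonal cancels on reversal. Each cell
register needs four such operations per layer, shared by all its nets. For
each net and sorted coordinate, copy $c_k$ into $h$ by $K$, one CX and
$K^\dagger$, at cost $10k-7$. Apply the phase $\gamma wZ_h(x(b)-x(a))$ by two
uses of (F1), and clear $h$ in the same way. The layer then costs at most
\begin{equation}
 |E|\left(2^{k+2}+40k-28\right)+n(2k-1)2^{k+1}.
 \label{eq:finite}
\end{equation}

\begin{table}[t]\centering\small
\caption{CX counts for one phase layer with four cells and six nets. Left:
binary rows, comparing the counts reported in~\cite{fss} with
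Lemma~\ref{lem:explicit}. Right: rationally independent coordinates, comparing
the lower bound for Walsh completion with our upper bound. Our columns
evaluate formulas and use the mixer ancilla.}
\label{tab:finite}
\begin{tabular}{rrrr}
\toprule
$m$ & L1 & Recurrence & Lemma~\ref{lem:explicit}\\
\midrule
6 & 238 & 264 & 222\\
8 & 264 & 264 & 222\\
9 & 344 & 720 & 330\\
12 & 706 & 720 & 330\\
16 & 720 & 720 & 330\\
\bottomrule
\end{tabular}\qquad
\begin{tabular}{rrr}
\toprule
$m$ & Eq.~\eqref{eq:generic} & Eq.~\eqref{eq:finite}\\
\midrule
16 & 1,350 & 2,072\\
32 & 5,766 & 4,104\\
64 & 23,814 & 8,440\\
256 & 390,150 & 38,616\\
\bottomrule
\end{tabular}
\end{table}

Table~\ref{tab:finite} evaluates these counts. The coordinate circuit improves
every row instance in~\cite{fss}, by more than half at twelve and sixteen
sites. For rationally independent coordinates, our upper bound falls below the
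lower bound for Walsh completion at 32 sites.

\section{Discussion and Limitations}
The results separate two uses of unspecified entries. Choosing them to shorten
a Walsh expansion can improve constants, but Proposition~\ref{prop:walsh}
shows that it cannot change the quadratic worst case. Inside
Lemma~\ref{lem:flip}, the same freedom lets address bits serve as workspace
and supports the optimal circuit.

Lemma~\ref{lem:flip} has a large constant, so Eq.~\eqref{eq:finite} is the
appropriate construction at practical sizes. Our formulas do not improve the
counts of~\cite{fss} for shuffled geometries or two-dimensional grids with at
most sixteen sites. The relabeling circuit uses rotations whose precision
grows with $m$, and it implies no saving in $T$ gates.
Proposition~\ref{prop:layer} concerns exact synthesis with irrational data;
integer weights may allow more sharing between nets. We have not analyzed
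routed depth or noise. Because the ideal algorithm is unchanged, the finding
of~\cite{fss} that classical search gives better placements on its instances
still stands.

\section{Conclusion}
The worst-case cost of an exact Manhattan-distance phase on $m$ sites is
$\Theta(m)$ CX gates, and that cost is attainable without ancillas. With at
least two vacancies, the worst-case cost of a full exact layer is
$\Theta(|E|m)$. Both are a factor of order $m$ below the worst case for Walsh
completion. Coordinate-indexed rectangles need only $\Theta(\log m)$ gates per
net. The general construction rests on a redundant table of rotation angles,
which also implements every $k$-qubit basis permutation in place with the
optimal $O(2^k)$ gates.

\end{document}
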